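\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Cones and topological sequence entropy]{Cones over Subshifts and Topological Sequence Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact metric space $X$, let $S(X)$ be the set of values which the supremum topological sequence entropy $h^*$ takes on the continuous selfmaps of $X$. Snoha, Ye and Zhang proved that every subset of $\{0,\log 2,\log 3,\dots\}\cup\{\infty\}$ containing $0$ equals $S(X)$ for some one-dimensional continuum $X\subseteq\R^3$.

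We give a short proof of their theorem. Over any zero-dimensional system with a dense orbit we build a cone out of copies of a Cook continuum. The nonconstant selfmaps of the cone correspond to the endomorphisms of the system, and the correspondence preserves $h^*$. This reduces the theorem to a count of words in explicit subshifts.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Values of sequence entropy and the main result}
A \emph{system} $(X,T)$ consists of a nonempty compact metric space $X$ and a continuous map $T\colon X\to X$. If such a space is connected, it is called a \emph{continuum}. We write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$, $\N^*=\N\cup\{\infty\}$ and $\log\infty=\infty$.

Topological sequence entropy, introduced by Goodman \cite{Go}, measures the complexity of a system observed only along a given sequence of times. Its supremum over all sequences is denoted by $h^*(T)$. Huang and Ye \cite{HY} showed that $h^*(T)$ always belongs to $\log\N^*$. Consequently the set
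\[
S(X)=\{h^*(T)\colon T\text{ is a continuous selfmap of }X\}
\]
satisfies $\{0\}\subseteq S(X)\subseteq\log\N^*$. For example, it equals $\{0,\log2,\infty\}$ for an arc \cite{Ca}, and it is all of $\log\N^*$ for manifolds of dimension at least two \cite{TYZ}. Snoha, Ye and Zhang discovered that $S(X)$ obeys no further restriction.

\begin{main}[{\cite[Theorem A]{SYZ}}]
If $\{0\}\subseteq A\subseteq\log\N^*$, then $A=S(X_A)$ for some one-dimensional continuum $X_A\subseteq\R^3$.
\end{main}

Their proof fills most of a long paper. Our purpose is to give a short one. It uses the definition of $h^*$, textbook topology and, like the original, the existence of a Cook continuum. It uses no result of \cite{SYZ} and no theory of sequence entropy tuples. The companion theorems of \cite{SYZ} on homeomorphisms and on group and semigroup actions are not treated here.

\subsection{Cook continua and earlier constructions}
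A \emph{Cook continuum} is a nondegenerate continuum $M$ such that every continuous map from a subcontinuum of $M$ into $M$ is a constant or the inclusion. The first one was found by Cook \cite{Co}.

A classical way to prescribe the selfmaps of a space is to take a directed graph and put a copy of a rigid space in place of each arrow. De Groot \cite{dG} did this for groups of homeomorphisms. Trnkov\'a \cite{Tr} did it, with Cook continua, for monoids of nonconstant maps; see also \cite{PT}. Our cone applies this method to the graph with arrows $z\to Tz$, while keeping the compact topology of the set of vertices. Cones of Cook continua over finite cycles, under the name of pyramids, appear in the work of \v Crepnjak, Kac and Sovi\v c \cite{CKS} on rigidity.

The idea of bringing Cook continua to the present problem belongs to Snoha, Ye and Zhang. We borrow two more of their ideas. One is to produce sequence entropy by a single orbit that runs through all finite patterns; for countable systems with positive sequence entropy see also \cite{YZ,TYZ}. The other is the last step, in which continua made of disjoint parts of $M$ become the petals of a flower.

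The difference lies in the petals, which take up nearly all the work in \cite{SYZ}. There a petal is a `snake' of Cook continua converging to a `head'. For finite values of $h^*$ the snake must be positioned in $\R^3$ with great care, so that the intended map is continuous and gains no sequence entropy. Here a petal is a quotient of a product, and its nonconstant selfmaps are factors of maps $f\times\Id$. Continuity and the value of $h^*$ are then immediate. In addition, the long analysis of return times in \cite[Sections 5 and 7]{SYZ} is replaced by a divisibility condition, of the kind familiar from Toeplitz sequences.

\subsection{Outline of the proof}
There are three steps. The first two treat all $m\in\N^*$ together.
\begin{itemize}
\item \textbf{Step 1.} We write down a subshift with a dense orbit on whose endomorphisms $h^*$ takes exactly the values $0$ and $\log m$ (Proposition~\ref{P:shift}).
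\item \textbf{Step 2.} We show that the nonconstant selfmaps of the cone over a zero-dimensional system with a dense orbit are those induced by endomorphisms (Proposition~\ref{P:cone}). This gives a continuum $X_m$ with $S(X_m)=\{0,\log m\}$.
\item \textbf{Step 3.} We join the continua $X_m$ with $\log m\in A$ at the initial points of the dense orbits. A selfmap of the union is either idempotent or has its range in one $X_m$ (Theorem~\ref{T:main}).
\end{itemize}

\medskip
\noindent\textbf{Organization of the paper.} Section~\ref{S:prelim} collects the facts we need. The three steps occupy Sections~\ref{S:shift}, \ref{S:cone} and~\ref{S:proof}. Two questions are raised in Section~\ref{S:questions}.

\section{Background from dynamics and topology}\label{S:prelim}

\subsection{Topological sequence entropy, endomorphisms}
Let $(X,T)$ be a system, $\mathcal U$ a finite open cover of $X$, and $D=(d_1<d_2<\cdots)$ a sequence in $\Z_+$. Denote by $N_n(T,D,\mathcal U)$ the least cardinality of a subcover of $\bigvee_{i=1}^nT^{-d_i}\mathcal U$. Then
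\[
h^*(T)=\sup_{D,\,\mathcal U}\ \limsup_{n\to\infty}\frac1n\log N_n(T,D,\mathcal U).
\]
Refining $\mathcal U$ does not decrease $N_n$. Clearly $h^*(T)=0$ if $T=\Id$ or $X$ is finite. Replacing $D$ by $kD$ shows that $h^*(T^k)\le h^*(T)$ for $k\in\N$.

\begin{lem}\label{L:basic}
Let $(X,T)$ be a system.
\begin{itemize}
\item[(a)] Passing to a factor or to a subsystem does not increase $h^*$.
\item[(b)] $h^*(T\times\Id_K)=h^*(T)$ for every nonempty compact metric space $K$.
\item[(c)] If $Y\subseteq X$ is closed and $T(X)\subseteq Y$, then $h^*(T)=h^*(T|_Y)$. In particular, $h^*(T)=0$ if $T(X)$ is finite or $T^2=T$.
\end{itemize}
\end{lem}

\begin{proof}
(a) An open cover of a factor pulls back to a cover of $X$ with the same numbers $N_n$. An open cover of a subsystem is the trace of an open cover of $X$, whose numbers $N_n$ are at least as large. In view of this, only the inequalities $\le$ remain to be proved in (b) and (c).

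(b) Every open cover of $X\times K$ is refined by a product $\mathcal U\times\mathcal V$ of finite open covers, and $N_n(T\times\Id_K,D,\mathcal U\times\mathcal V)\le|\mathcal V|\,N_n(T,D,\mathcal U)$.

(c) Put $D'=(d_2-1,d_3-1,\dots)$. If some sets of the form $\bigcap_{i=2}^nT^{-(d_i-1)}U_i$ with $U_i\in\mathcal U$ cover $Y$, then their $T$-preimages cover $X$. Therefore
$N_n(T,D,\mathcal U)\le|\mathcal U|\,N_{n-1}(T|_Y,D',\mathcal U|_Y)$. For the last assertion take $Y=T(X)$.
\end{proof}

An \emph{endomorphism} of a system $(Z,T)$ is a continuous map $f\colon Z\to Z$, not necessarily onto, with $f\circ T=T\circ f$. If the orbit $\{T^tu\colon t\in\Z_+\}$ of a point $u$ is dense, then $f$ is determined by $f(u)$, and $f(Z)$ is the orbit closure of $f(u)$.

\subsection{Continua, dimension, Cook's continuum}
We use the following standard facts.
\begin{itemize}
\item[(T1)] (Boundary bumping.) If $W$ is a nonempty proper open subset of a continuum $L$, then each component of $\overline W$ meets $L\setminus W$. Hence every nonempty open subset of a nondegenerate continuum contains a nondegenerate continuum \cite[5.4, 5.5]{Na}.
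\item[(T2)] A nondegenerate indecomposable continuum is the union of uncountably many pairwise disjoint dense connected sets, its composants \cite[5.20, 11.15, 11.17]{Na}.
\item[(T3)] The quotient of a compact metric space by a closed equivalence relation is compact and metrizable \cite[Chapter III]{Na}.
\item[(T4)] For nonempty separable metric spaces, $\dim(Y\times Y')\le\dim Y+\dim Y'$. A separable metric space which is a countable union of closed sets of dimension at most one has dimension at most one. A one-dimensional compact metric space embeds in $\R^3$ \cite[Chapters III and V]{HW}.
\end{itemize}
The only other result we quote is Cook's.

\begin{thm}[{Cook \cite{Co}; see also \cite[Appendix A]{PT}, \cite[Section 3]{Kr}}]\label{T:Cook}
There is a one-dimensional, hereditarily indecomposable continuum $M$ with the following property. If $C\subseteq M$ is a continuum and $\kappa\colon C\to M$ is continuous and nonconstant, then $\kappa(x)=x$ for all $x\in C$.
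\end{thm}

This continuum $M$ is fixed from now on.

\section{A subshift with $h^*(\sigma)=\log m$ and its endomorphisms}\label{S:shift}

For $m\in\N^*$ put
\[
\Sigma_m=\{0\}\cup\{1/k\colon k\in\N,\ k<m\}\subseteq\R .
\]
This set is compact, and it has $m$ elements when $m$ is finite. The space $\Sigma_m^{\Z_+}$ is compact, metrizable and zero-dimensional. The shift acts on it by $(\sigma z)(i)=z(i+1)$.

Fix $m\in\N^*$. For $n\in\N$ let
\[
J_n=\{j!\colon n\le j\le n^2\},
\]
and call any function $J_n\to\Sigma_{\min(m,n)}$ a \emph{word of level $n$}. There are finitely many words of each level. List all words as $w_1,w_2,\dots$ so that their levels satisfy $n_1\le n_2\le\cdots$; then $n_s\to\infty$. Put $t_1=0$, and for $s>1$ let $t_s$ be a multiple of $n_s!$ which exceeds all elements of $t_{s-1}+J_{n_{s-1}}$. Define $u=u_m\in\Sigma_m^{\Z_+}$ by
\[
u(t_s+i)=w_s(i)\quad(s\in\N,\ i\in J_{n_s}),\qquad u=0\text{ at all other positions}.
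\]
Let $Z_m$ be the orbit closure of $u$. From now on $\sigma$ denotes the shift on $Z_m$. Since all elements of $t_s+J_{n_s}$ are multiples of $n_s!$, the construction gives two properties.
\begin{itemize}
\item[(U1)] For each $q\in\N$ there is $i_q\in\N$ such that $u(i)=0$ whenever $i\ge i_q$ and $q\nmid i$.
\item[(U2)] Each word of level $n$ is the restriction to $J_n$ of a point of $Z_m$.
\end{itemize}

\begin{prop}\label{P:shift}
Let $m\in\N^*$.
\begin{itemize}
\item[(a)] $h^*(\sigma^k)=\log m$ for every $k\in\N$.
\item[(b)] Every endomorphism of $(Z_m,\sigma)$ equals $\sigma^k$ for some $k\in\Z_+$ or has finite range.
\end{itemize}
Hence the set of values of $h^*$ on the endomorphisms of $(Z_m,\sigma)$ is $\{0,\log m\}$.
\end{prop}

\begin{proof}
(a) \emph{Lower bound.} Fix $r\in\N$ with $r\le m$. Split $\Sigma_m$ into $r$ clopen sets, each containing one point of $\Sigma_r$. Let $\mathcal U$ be the partition of $Z_m$ according to which of these sets contains $z(0)$, and let $D=(j!/k)_{j\ge k}$. If $n\ge\max(k,r)$, then $J_n$ lies among the first $n^2$ terms of $kD$. Applying (U2) to the words with values in $\Sigma_r$, we get
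\[
N_{n^2}(\sigma^k,D,\mathcal U)\ge r^{|J_n|}=r^{n^2-n+1}.
\]
Thus $h^*(\sigma^k)\ge\log r$ for every finite $r\le m$, and so $h^*(\sigma^k)\ge\log m$.

\emph{Upper bound.} We may assume that $m<\infty$ and $k=1$. Let $\mathcal P_q$ be the clopen partition of $Z_m$ according to the first $q$ coordinates. Every open cover is refined by some $\mathcal P_q$. Given $D$, a cell of $\bigvee_{i=1}^n\sigma^{-d_i}\mathcal P_q$ is specified by the symbols in the $n$ windows $[d_i,d_i+q)$. Each nonempty cell is open, so it contains a point $\sigma^tu$.

The points $\sigma^tu$ with $t<i_q$ occupy at most $i_q$ cells. If $t\ge i_q$, then by (U1) the point $\sigma^tu$ vanishes outside the positions congruent to $-t$ modulo $q$, and each window contains exactly one such position. So the times $t\ge i_q$ in one residue class modulo $q$ account for at most $m^n$ cells. Altogether
\[
N_n(\sigma,D,\mathcal P_q)\le i_q+q\,m^n,
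\]
whence $h^*(\sigma)\le\log m$.

(b) Let $f$ be an endomorphism and $y=f(u)$. If $y=\sigma^ku$ for some $k\in\Z_+$, then $f=\sigma^k$. Otherwise $y$ is a limit of points $\sigma^tu$ with $t\to\infty$. If $y(i)\ne0$ and $y(j)\ne0$, then there are arbitrarily large $t$ with $u(t+i)\ne0$ and $u(t+j)\ne0$. By (U1) every $q$ divides $i-j$, so $i=j$. Thus $y$ has at most one nonzero coordinate. Its orbit is therefore finite, and so is its orbit closure $f(Z_m)$.

The last assertion follows from (a), (b) and Lemma~\ref{L:basic}(c).
\end{proof}

\section{A continuum $X$ with $S(X)=\{0,\log m\}$}\label{S:cone}

\subsection{Construction of the cone}
Let $(Z,T)$ be a zero-dimensional system and let $u\in Z$ have a dense orbit. Let $K$ be a nondegenerate subcontinuum of $M$. Choose three distinct points $a,b,c\in K$ and put $K^\circ=K\setminus\{a,b,c\}$. By (T2), some composant of $K$ lies in $K^\circ$. Hence
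\begin{equation}\label{E:connected}
K^\circ\text{ is connected and dense in }K.
\end{equation}

Add to $Z$ an isolated point $v$, the \emph{apex}, and put $V=Z\sqcup\{v\}$. For each $z\in Z$ we are going to attach a copy of $K$ to the three points $z$, $Tz$ and $v$. Define a continuous surjection $\varphi\colon Z\times\{a,b,c\}\to V$ by
\[
\varphi(z,a)=z,\qquad\varphi(z,b)=Tz,\qquad\varphi(z,c)=v .
\]
In $Z\times K$, identify points of $Z\times\{a,b,c\}$ that have the same image under $\varphi$, and make no other identifications. This equivalence relation is closed, so by (T3) the quotient
\[
X=X(Z,T,K)
\]
is compact and metrizable. We call it the \emph{cone} over $(Z,T)$ and fix a metric on it.

Let $\pi\colon Z\times K\to X$ be the quotient map. It sends $Z\times\{a,b,c\}$ onto a closed copy of $V$, which we identify with $V$; in particular $Z\subseteq X$. It sends the open set $Z\times K^\circ$ homeomorphically onto $X\setminus V$. For $z\in Z$ define $\iota_z\colon K\to X$ by $\iota_z(x)=\pi(z,x)$. Then
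\begin{equation}\label{E:marks}
\iota_z(a)=z,\qquad\iota_z(b)=Tz,\qquad\iota_z(c)=v .
\end{equation}
Following \cite{SYZ}, we call the continua $\iota_z(K)$ \emph{bricks}. They cover $X$, and each of them contains $v$.

\begin{lem}\label{L:continuum}
The cone $X$ is a one-dimensional continuum.
\end{lem}

\begin{proof}
It is a union of nondegenerate continua with a common point, so it is connected and $\dim X\ge1$. It is also the union of $V$ and countably many compact sets homeomorphic to subsets of $Z\times K$. By (T4), $\dim X\le1$.
\end{proof}

\subsection{Continuous maps into the cone}

\begin{lem}\label{L:brick}
Let $L\subseteq M$ be a continuum and let $g\colon L\to X$ be continuous and nonconstant. Then $L\cap K\ne\emptyset$. If $L=K$, then $g=\iota_z$ for some $z\in Z$.
\end{lem}

\begin{proof}
The set $U=g^{-1}(X\setminus V)$ is open in $L$. It is nonempty, because the zero-dimensional set $V$ cannot contain the nondegenerate continuum $g(L)$. On $U$ we can write
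\[
g(x)=\pi(\zeta(x),\kappa(x))
\]
with continuous maps $\zeta\colon U\to Z$ and $\kappa\colon U\to K^\circ$. Note that $\zeta$ is constant on every connected subset of $U$.

We claim that $\kappa(x)=x$ for every $x\in U$. Take an open ball $B$ around $g(x)$ so small that $\overline B\cap V=\emptyset$ and $g(L)\not\subseteq B$. Then $W=g^{-1}(B)$ is a proper open subset of $L$ with $x\in W$ and $\overline W\subseteq U$. Let $C$ be the component of $x$ in $\overline W$. By (T1), $C$ contains a point outside $W$, so $g$ is nonconstant on $C$. Since $\zeta$ is constant on $C$, the map $\kappa|_C$ is not. Theorem~\ref{T:Cook} now gives $\kappa(x)=x$, as claimed. In particular, $\emptyset\ne U\subseteq L\cap K^\circ$.

Suppose that $L=K$. We check that $U$ is closed in $K^\circ$. Let $x_n\in U$ and $x_n\to x\in K^\circ$. Passing to a subsequence, we may assume that $\zeta(x_n)$ converges to some $y\in Z$. Then
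\[
g(x)=\lim_{n\to\infty}\pi(\zeta(x_n),x_n)=\pi(y,x)\notin V,
\]
so $x\in U$. By \eqref{E:connected} it follows that $U=K^\circ$ and that $\zeta$ has a constant value $z$. Thus $g=\iota_z$ on the dense set $K^\circ$, and hence on $K$.
\end{proof}

\begin{cor}\label{C:different}
Let $X'=X(Z',T',K')$ be another cone, with $K'\cap K=\emptyset$. Then every continuous map $X'\to X$ is constant.
\end{cor}

\begin{proof}
By Lemma~\ref{L:brick} with $L=K'$, such a map is constant on each brick of $X'$. All these bricks contain the apex of $X'$.
\end{proof}

\subsection{The selfmaps of the cone and their sequence entropy}
Let $f$ be an endomorphism of $(Z,T)$. Because $f$ commutes with $T$, the map $f\times\Id_K$ respects the identifications. It therefore induces a continuous map $\tilde f\colon X\to X$, with
\[
\tilde f\circ\iota_z=\iota_{f(z)}\quad(z\in Z),\qquad\tilde f|_Z=f,\qquad\tilde f(v)=v .
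\]
So $\tilde f$ is a factor of $f\times\Id_K$ and has $f$ as a subsystem. By Lemma~\ref{L:basic}(a) and (b),
\begin{equation}\label{E:same}
h^*(\tilde f)=h^*(f).
\end{equation}

\begin{prop}\label{P:cone}
Every nonconstant continuous map $F\colon X\to X$ equals $\tilde f$ for some endomorphism $f$ of $(Z,T)$.
\end{prop}

\begin{proof}
Let $E$ be the set of all $z\in Z$ for which $F\circ\iota_z$ is nonconstant. It is nonempty, since the bricks cover $X$ and have a common point. By Lemma~\ref{L:brick}, for each $z\in E$ there is $z'\in Z$ with $F\circ\iota_z=\iota_{z'}$. Evaluating one such equality at $c$ gives $F(v)=v$. Hence, for $z\in Z\setminus E$, the constant value of $F\circ\iota_z$ is $v$. Now evaluate at $a$ and $b$, using \eqref{E:marks}:
\begin{align*}
F(z)&=z', & F(Tz)&=Tz' &&\text{if }z\in E,\\
F(z)&=v, & F(Tz)&=v &&\text{if }z\in Z\setminus E.
\end{align*}
The first column shows that $E=Z\cap F^{-1}(Z)$ and $Z\setminus E=Z\cap F^{-1}(v)$, so both sets are closed. The second column then shows that $T$ maps each of them into itself. The one that contains $u$ must be all of $Z$. As $E\ne\emptyset$, we conclude that $E=Z$.

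By the first row, $f=F|_Z$ maps $Z$ into $Z$ and commutes with $T$. Moreover $F\circ\iota_z=\iota_{f(z)}$ for all $z\in Z$, that is, $F=\tilde f$.
\end{proof}

\begin{cor}\label{C:petal}
Let $m\in\N^*$ and $X=X(Z_m,\sigma,K)$.
\begin{itemize}
\item[(a)] $S(X)=\{0,\log m\}$.
\item[(b)] A continuous selfmap of $X$ which fixes $u_m$ is a constant or the identity.
\end{itemize}
\end{cor}

\begin{proof}
Constant maps have $h^*=0$, so (a) follows from Proposition~\ref{P:cone}, \eqref{E:same} and Proposition~\ref{P:shift}. Part (b) follows from Proposition~\ref{P:cone}, since the only endomorphism fixing $u_m$ is the identity.
\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

It remains to join the cones into a flower, as is done with the continua of \cite[Section 8.1]{SYZ}.

\begin{thm}[Main Theorem]\label{T:main}
If $\{0\}\subseteq A\subseteq\log\N^*$, then $A=S(X_A)$ for some one-dimensional continuum $X_A\subseteq\R^3$.
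\end{thm}

\begin{proof}
The set $I=\{m\in\N^*\colon\log m\in A\}$ is nonempty and countable. The continuum $M$ contains infinitely many pairwise disjoint nonempty open sets. So by (T1) it contains pairwise disjoint nondegenerate continua $K_m$, $m\in I$. Put
\[
X_m=X(Z_m,\sigma,K_m),\qquad p=(u_m)_{m\in I}\in\prod_{m\in I}X_m .
\]
Let $X_A$ be the closed subset of this product formed by the points that differ from $p$ in at most one coordinate. Identify $X_m$ with the $m$-th axis through $p$, so that $u_m$ becomes $p$. Then $X_A$ is the union of the \emph{petals} $X_m$, any two of which meet exactly in $p$. By Lemma~\ref{L:continuum} and (T4), $X_A$ is a one-dimensional continuum and may be regarded as a subset of $\R^3$. The $m$-th projection is a retraction $r_m\colon X_A\to X_m$ which sends all other petals to $p$.

If $G$ is a continuous selfmap of $X_m$, then by Lemma~\ref{L:basic}(c) the selfmap $G\circ r_m$ of $X_A$ satisfies $h^*(G\circ r_m)=h^*(G)$. Hence $A\subseteq S(X_A)$ by Corollary~\ref{C:petal}(a).

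Conversely, let $F\colon X_A\to X_A$ be continuous. By Corollary~\ref{C:different},
\begin{equation}\label{E:cross}
r_m(F(x))=r_m(F(p))\qquad\text{whenever }x\in X_k\text{ and }k\ne m .
\end{equation}
If $F(p)\in X_k$, the right-hand side is $p$ for all $m\ne k$. Thus
\begin{equation}\label{E:invariant}
F(p)\in X_k\quad\Longrightarrow\quad F(X_k)\subseteq X_k .
\end{equation}

\emph{Case 1: $F(p)=p$.} By \eqref{E:invariant}, $F$ maps each petal into itself. By Corollary~\ref{C:petal}(b), on each petal it is the identity or the constant $p$. So $F^2=F$, and $h^*(F)=0\in A$ by Lemma~\ref{L:basic}(c).

\emph{Case 2: $F(p)\in X_m\setminus\{p\}$ for some $m\in I$.} By \eqref{E:invariant}, $F(X_m)\subseteq X_m$. If $x$ lies in another petal, then \eqref{E:cross} gives $r_m(F(x))=F(p)\ne p$, so again $F(x)\in X_m$. Hence $F(X_A)\subseteq X_m$. By Lemma~\ref{L:basic}(c) and Corollary~\ref{C:petal}(a),
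\[
h^*(F)=h^*(F|_{X_m})\in\{0,\log m\}\subseteq A .
\]

In both cases $h^*(F)\in A$. Therefore $S(X_A)=A$.
\end{proof}

\section{Questions}\label{S:questions}

Our continua are placed in $\R^3$ by a general embedding theorem, which gives no information about the plane. For $A=\{0,\infty\}$ the following was already raised in \cite[Section 4]{SYZ}.

\begin{ques}
Which sets $A$ are of the form $S(X)$ for a planar continuum $X$?
\end{ques}

If $A\ne\{0\}$, then $X_A$ has at least two petals, and the two cases above show that the identity is its only surjective continuous selfmap. In \cite[Theorem B]{SYZ} the same sets $A$ are realized by the homeomorphisms of other continua.

\begin{ques}
Given $\{0\}\subseteq A\subseteq\log\N^*$, is there a continuum $X$ with $S(X)=A$ on which every value in $A$ is attained by a homeomorphism?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Ca} J.~S. C\'anovas, \emph{Topological sequence entropy of interval maps}, Nonlinearity \textbf{17} (2004), 49--56.

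\bibitem{Co} H. Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. \textbf{60} (1967), 241--249.

\bibitem{CKS} M. \v Crepnjak, T. Kac and T. Sovi\v c, \emph{Rigid continua containing an arbitrary Peano continuum}, arXiv:2611.09480.

\bibitem{Go} T.~N.~T. Goodman, \emph{Topological sequence entropy}, Proc. London Math. Soc. (3) \textbf{29} (1974), 331--350.

\bibitem{dG} J. de Groot, \emph{Groups represented by homeomorphism groups I}, Math. Ann. \textbf{138} (1959), 80--102.

\bibitem{HY} W. Huang and X. Ye, \emph{Combinatorial lemmas and applications to dynamics}, Adv. Math. \textbf{220} (2009), 1689--1716.

\bibitem{HW} W. Hurewicz and H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{Kr} J. Krzempek, \emph{Fully closed maps and non-metrizable higher-dimensional Anderson--Choquet continua}, arXiv:0805.2087.

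\bibitem{Na} S.~B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, 1992.

\bibitem{PT} A. Pultr and V. Trnkov\'a, \emph{Combinatorial, Algebraic and Topological Representations of Groups, Semigroups and Categories}, North-Holland, 1980.

\bibitem{SYZ} \v L. Snoha, X. Ye and R. Zhang, \emph{Topology and topological sequence entropy}, Sci. China Math. \textbf{63} (2020), 205--296; arXiv:1810.00497.

\bibitem{TYZ} F. Tan, X. Ye and R. Zhang, \emph{The set of sequence entropies for a given space}, Nonlinearity \textbf{23} (2010), 159--178.

\bibitem{Tr} V. Trnkov\'a, \emph{Non-constant continuous mappings of metric or compact Hausdorff spaces}, Comment. Math. Univ. Carolin. \textbf{13} (1972), 283--295.

\bibitem{YZ} X. Ye and R. Zhang, \emph{Countable compacta admitting homeomorphisms with positive sequence entropy}, J. Dynam. Differential Equations \textbf{20} (2008), 867--882.

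\end{thebibliography}

\end{document}
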